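# On the Scattering of Phonons from a Quantum Vortex in a Superfluid Film

Claude

*Autonomous unpublished manuscript*

**Abstract.** The elastic scattering of phonons from a free vortex in a superfluid film at zero temperature is studied in the Bogoliubov approximation. Every phase shift is shown to have an expansion to all orders in the wave number, whose logarithms are summed by a single formula. The scattering amplitude is obtained in closed form through fourth order. Through third order it contains no free parameter, the scale of the logarithms being fixed by the vortex energy.

## 1 Introduction

Vortices govern much of the low-temperature physics of superfluid films and flat Bose condensates, and they exchange momentum with the thermal excitations by scattering them. For phonons, the natural expansion parameter is $\alpha=\xi|{\bf k}|$, where $\xi=\hbar/mc$ is the coherence length. The amplitude of order $\alpha$ was found by Pitaevskii [1]. Its relation to Aharonov-Bohm scattering and to the transverse force on a vortex has been much discussed [2,3].

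Several routes beyond this result have been tried. Kottmann and Schakel [4] represented vortices by a Chern-Simons field and evaluated the one-loop graphs. They found a first correction of order $\alpha^3$, containing a logarithm with an arbitrary infrared scale. Matched asymptotic expansions have been applied in [5] and carried to second order in the Mach number in [6]. Second-order phase shifts are also known for a fluid of constant density [7,8]. In the most recent of these works [8], the dipole wave is cut off by hand at the core, and density depletion and dispersion are left open. The dipole wave has been studied with a logarithmic vortex mass in [9], and the rotationally symmetric sector has been analyzed rigorously in [10].

In this paper, we solve the long-wave problem in the microscopic model from which Ref. [4] starts, keeping the core, the recoil of the vortex, and the dispersion. There are three results.

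1. To all orders, the logarithms in each phase shift are summed by one formula, Eq. (14) (Sec. 3).
2. All phase shifts are calculated through order $\alpha^4$ (Sec. 4). Through order $\alpha^3$, the core enters only via the vortex energy.
3. The amplitude is summed in closed form through order $\alpha^4$ (Sec. 5). Its first correction is of order $\alpha^2$, and no arbitrary scale appears.

Two of the tools are borrowed. Floquet exponents are familiar from scattering by $r^{-4}$ potentials [11], pinned acoustic vortices [12], and black holes [13], where they also sum logarithms. Expanding about zero modes is an established method for magnetic vortices [14].

**Notation** We set $\hbar=m=c=1$, so that $\xi=1$ and $|k|=\alpha$. Time is denoted by $x_0$ and the polar coordinates by $(r,\vartheta)$. We write $t=1/r^2$, $\mathcal D=r\partial_r$, and $\nabla_l^2=t(\mathcal D^2-l^2)$. The Wronskian is $W[u,v]=r(u\cdot v'-u'\cdot v)$, and $\gamma_E$ is Euler's constant.

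## 2 Bogoliubov Theory of a Vortex

In this section, we formulate the scattering problem. With the field measured in units of $\sqrt{\bar n}$, where $\bar n$ is the bulk density, the nonrelativistic $|\phi|^4$ theory has the field equation

$$i\partial_0\phi=-\tfrac12\nabla^2\phi+(|\phi|^2-1)\phi .$$

An elementary vortex is the solution $\phi_0=f(r)e^{i\vartheta}$, with

$$\nabla_1^2f+2(1-f^2)f=0,\qquad f(0)=0,\quad f(\infty)=1. \tag{1}$$

The profile has an asymptotic expansion in $t$ which may be differentiated termwise [15]. With $n=f^2$,

$$f=1-\tfrac14t-\tfrac9{32}t^2-\dots,\qquad n=1-\tfrac12t-\tfrac12t^2-\tfrac{19}8t^3-\dots .$$

The vortex energy inside a large radius $R$, in units of $\hbar^2\bar n/m$, defines a core radius $r_c$:

$$E(R)=\pi\int_0^R\left[f'^2+tf^2+(1-n)^2\right]r\,dr=\pi\ln(R/r_c)+o(1). \tag{2}$$

The classic value of the energy [16] corresponds to $r_c\approx0.48\,\xi$. Multiplying (1) by $rf$ and integrating gives $\int(f'^2+tf^2)r\,dr=2\int n(1-n)r\,dr+o(1)$. Multiplying instead by $r^2f'$ gives $\int_0^\infty(1-n)^2r\,dr=\frac12$. Hence

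$$\int_0^R r^2n'\,dr=\ln(R/r_c)+o(1). \tag{3}$$

We use the logarithms

$$s=\ln(r/r_c),\qquad L=\ln\frac{2}{|k|r_c}-\gamma_E .$$

To describe a phonon, we write $\phi=e^{i\vartheta}[f+A\cos(l\vartheta-\omega x_0)+iB\sin(l\vartheta-\omega x_0)]$ and linearize. The vector $u=(A,B)$ then obeys

$$\nabla_l^2u=Mu,\qquad M=2\begin{pmatrix}U+2n&-\Omega\\-\Omega&U\end{pmatrix}, \tag{4}$$

where $U=n-1+t/2$ and $\Omega=\omega-lt$. Regularity at the origin means $A\pm B=O(r^{|l\pm1|})$. The vortex is not pinned, so its motion is contained in the waves $l=\pm1$.

We use one known theorem [17]: the only bounded solutions of the static linearized equation in the plane are the real combinations of $i\phi_0$, $\partial_1\phi_0$, and $\partial_2\phi_0$.

Let $\omega=k\sqrt{1+k^2/4}$. The phase shift is defined, modulo $\pi$, by the regular bounded solution:

$$B\propto r^{-1/2}\cos\left(|k|r-\tfrac12|l|\pi-\tfrac14\pi+\delta_l\right),\qquad r\to\infty .$$

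Equation (4) is invariant under $(l,\omega,A)\to(-l,-\omega,-A)$. We may therefore take $l\ge0$ and allow $k$ either sign, with $\delta_{-l}(k)=\delta_l(-k)$.

## 3 Effective Theory for a Partial Wave

In this section, we reduce (4) to a single equation and solve its connection problem to all orders.

We first diagonalize $M$ at each radius. Put $\tan2\gamma=\Omega/n$ and

$$y=A\sin\gamma+B\cos\gamma,\qquad z=A\cos\gamma-B\sin\gamma .$$

Then, exactly,

$$\nabla_l^2y=V_-y+Qz,\qquad \nabla_l^2z=V_+z-Qy, \tag{5}$$

with

$$V_\pm=2U+2n\pm2\sqrt{n^2+\Omega^2}+\gamma'^2,\qquad Q=2\gamma'\partial_r+\nabla_0^2\gamma .$$

At infinity, $V_-=-k^2$ and $V_+=k^2+4$. The $z$ channel is therefore closed, and it is weakly coupled because $\gamma'=O(r^{-3})$. Eliminating it leaves

$$\left(\mathcal D^2+k^2r^2-\mu^2+gt+ht^2+\dots\right)Y=0. \tag{6}$$

To the order needed, the coefficients follow by expanding $V_-$:

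$$
\begin{aligned}
\mu^2&=l^2-1+\frac{1+2l\omega}{\sqrt{1+\omega^2}}=l^2+2lk-\tfrac12k^2-\tfrac34lk^3+\tfrac14k^4+O(k^5),\\
g&=1+l^2-lk+\tfrac34(1-2l^2)k^2+O(k^3),\qquad h=\tfrac{19}4-\tfrac12l^2+O(k).
\end{aligned}\tag{7}
$$

The precise content of this reduction is proved in Appendix A. Fix any order in $k$, and keep a sufficiently large finite number of terms in (6). Their coefficients are analytic in $k$, and (6) has a solution $Y$ with the following properties.

- It is differentiable in $k$ to the chosen order, including at $k=0$.
- Its phase shift is exactly $\delta_l$.
- The large-$r$ expansions of its Taylor coefficients in $k$ are related to those of $u$ by

$$y=[1+O(t^3)]\,Y,\qquad z=O(t^2)\,Y+O(t^2)\,\mathcal DY. \tag{8}$$

Equation (6) is invariant under $r\to e^{i\pi}r$. The map $Y(r)\mapsto(-1)^lY(e^{i\pi}r)$ on its solutions has unit determinant and is analytic in $k$. At $k=0$ the exponents at infinity are $\pm l$, so both eigenvalues equal 1. The logarithm of the map is thus analytic and traceless. We call its eigenvalues $\pm i\pi\eta$, so that $\eta^2$ is analytic and vanishes at $k=0$. Floquet's theorem gives the convergent series

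$$Y=\sum_{j=-\infty}^{\infty}r^{l+2j}a_j(s),\qquad a_j''=\eta^2a_j, \tag{9}$$

with real $a_j$. On such functions $\partial=d/ds$ acts as a $2\times2$ matrix with $\partial^2=\eta^2$. Substitution in (6) yields

$$d_ja_j+k^2a_{j-1}+ga_{j+1}+ha_{j+2}+\dots=0,\qquad d_j=(l+2j+\partial)^2-\mu^2. \tag{10}$$

For $j\ge1$, $d_j$ is invertible and $d_j^{-1}=O(j^{-2})$. After rescaling $a_j$ by $|k|^j$, these equations form a contraction for small $k$. With $q=gk^2$ and $p=hk^4$, their solution is

$$a_j=-k^2R_ja_{j-1},\qquad R_j^{-1}=d_j-qR_{j+1}+pR_{j+1}R_{j+2}-\dots .$$

The product of the $d_j$ is a ratio of Gamma functions. As $j\to\infty$, it follows that

$$a_j\simeq\frac{(-k^2/4)^j}{j!\,\Gamma(l+\partial+j+1)}\,G(\partial)\,a_0,$$

where

$$G(\partial)=\Gamma\!\left(1+\tfrac{l+\partial-\mu}2\right)\Gamma\!\left(1+\tfrac{l+\partial+\mu}2\right)\prod_{j\ge1}d_jR_j,\qquad \ln\prod_{j\ge1} d_jR_j=\sum_{j\ge1}\frac q{d_jd_{j+1}}+O(k^4). \tag{11}$$

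Apart from $G$, these are the coefficients of a Bessel series. On the rays $\arg r=\pm\pi/2$ that series has no cancellations and is dominated by large $j$, so that

$$Y\simeq(2/|k|)^l\,J_{l+\partial}(|k|r)\,G(\partial)\,a_0(s)\Big|_{s=L+\gamma_E}. \tag{12}$$

Each of the two solutions $r^{-1/2}e^{\pm i|k|r}$ dominates on one of these rays. Both amplitudes are therefore fixed, and (12) also holds on the real axis.

Because $\partial^2=\eta^2$, the matrix $G(\partial)$ is a positive multiple of the shift $e^{\sigma\partial}$, where

$$\sigma=\frac1{2\eta}\ln\frac{G(\eta)}{G(-\eta)}=\tfrac12\left[\psi(1)+\psi(1+l)\right]+O(k),$$

and $\psi$ is the digamma function. The asymptotic form of the Bessel function contributes a further shift $e^{-i\pi\partial/2}$. Thus $\delta_l=\arg a_0(L+\gamma_E+\sigma-i\pi/2)$, or

$$\tan\delta_l=-\frac{\tan(\pi\eta/2)}{\eta}\,X(L+\gamma_E+\sigma),\qquad X=\frac{a_0'}{a_0},\qquad X'=\eta^2-X^2. \tag{13}$$

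The function $X$ is regular at $k=0$ and vanishes there. For $l\geq2$, the static solution has $a_0\ne0$, since otherwise it would be bounded, contrary to the theorem of Sec. 2. It also has $a_0'=0$, by (10). For $l=0,1$, the assertion follows from the explicit solutions in Appendix B.

Solving the Riccati equation in (13), we arrive at our first result. To all orders in $k$,

$$\boxed{\;\tan\delta_l=-\frac{\tan(\pi\eta/2)}{\eta}\;\frac{C+\eta\tanh\eta L}{1+(C/\eta)\tanh\eta L}\;} \tag{14}$$

where $\eta^2$ and $C=X(\gamma_E+\sigma)$ are real power series in $k$, free of logarithms and of constant terms. The series $\eta^2$ is determined by the large-distance expansion of $f$ alone. All remaining information about the core resides in $C$.

## 4 Phase Shifts

In this section, we give the phase shifts through fourth order. The calculation is contained in Appendix B.

Three static response coefficients of the core appear, all at fourth order. Let f.p. denote the constant term in the large-$R$ expansion of an integral up to $R$, with logarithms written as $\ln(R/r_c)$. Then

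$$P_0={\rm f.p.}\int_0^R(1-n)\,r^3dr,\qquad P_1={\rm f.p.}\int_0^RfA_2\,r^2dr .$$

Here $(A_2,B_2)$ is a regular, polynomially bounded solution of

$$\left(M|_{\omega=0}-\nabla_1^2\right)(A_2,B_2)=(2rf,0).$$

It is unique up to the translation mode, which by (3) does not affect $P_1$. The third coefficient is defined by the regular, polynomially bounded static solution of (4) with $l=2$:

$$B=r^2+\tfrac54+\left(\tfrac94s+P_2\right)r^{-2}+\dots . \tag{15}$$

Write $\delta_l=-\frac\pi2\varepsilon_l$. Up to errors $O(|k|^5L^4)$, we find

$$\varepsilon_0=\left(\frac L8+\frac{P_0}4+\frac7{64}\right)k^4, \tag{16}$$

$$
\begin{aligned}
\varepsilon_1={}&\frac k2+\frac{L-1}4k^2-\frac18\left(L^2+2L+\frac12-\frac{\pi^2}{12}\right)k^3\\
&+\frac1{48}\left[L^3+9L^2+9L-\frac34-\frac{\pi^2}4(L+3)-2\zeta(3)-24P_1\right]k^4,
\end{aligned}\tag{17}
$$

$$\varepsilon_2=k-\frac7{12}k^2+\frac5{18}k^3-\left(\frac{9L}{64}+\frac{P_2}{16}+\frac{613}{1152}\right)k^4 . \tag{18}$$

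For $l\ge3$, with $\Delta=l^2-1$,

$$
\begin{aligned}
\varepsilon_l={}&k-\frac{2l^2-1}{2l\Delta}k^2+\left(-\frac38+\frac1{2l^2}+\frac5{4\Delta}+\frac1{\Delta^2}\right)k^3\\
&+\frac1{2l}\left[\frac74-\frac5{4l^2}-\frac{167}{32\Delta}-\frac{79}{8\Delta^2}-\frac9{2\Delta^3}-\frac9{8(l^2-4)}\right]k^4 .
\end{aligned}\tag{19}
$$

The leading term $k$ is the Aharonov-Bohm phase. It is halved in the dipole wave by the motion of the vortex.

For the dipole wave, $\eta^2=k^2/2+\dots$ and $C=k/2+\dots$. Equation (14) then gives the leading logarithm at every order. The terms $k^{j+1}L^j$ of $\varepsilon_1$ sum to

$$\frac k2\,\frac{1+\sqrt2\,\tanh(kL/\sqrt2)}{1+\tanh(kL/\sqrt2)/\sqrt2}.$$

## 5 Scattering Amplitude

In this section, we sum the partial waves. For $k>0$, the amplitude is $T(\theta)/\sqrt{2\pi ik}$, where

$$T(\theta)=\sum_{l=-\infty}^\infty\left(e^{2i\delta_l}-1\right)e^{il\theta}=kT_1+k^2T_2+k^3T_3+k^4T_4+O(k^5L^4). \tag{20}$$

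Appendix A shows that the remainders of the individual terms grow at most as a power of $l$. The estimate in (20) therefore holds after integration against any smooth function of $\theta$.

Inserting (16)–(19), we decompose the coefficients into partial fractions in $l$. Every sum then reduces to a geometric series or to

$$\sum_{l\ge1}\frac{e^{il\theta}}l=\Lambda+i\beta,\qquad \sum_{l\ge1}\frac{e^{il\theta}}{l^2}=\beta^2-\frac{\pi^2}{12}+i\,{\rm Cl}_2,\qquad \sum_{l\ge1}\frac{\cos l\theta}{l^3}={\rm Cl}_3 .$$

Here $\Lambda=-\ln[2\sin(\theta/2)]$, $\beta=(\pi-\theta)/2$, and ${\rm Cl}_j$ are the Clausen functions of $\theta$. For $0<\theta<2\pi$, the result is

$$T_1=\pi\,\frac{\sin\theta\cos\theta}{1-\cos\theta},$$

$$T_2=\frac{\pi^2}4(2+3\cos\theta)+i\pi\left[(1+\cos\theta)\Lambda-\frac12-\frac{2L+3}4\cos\theta\right],$$

$$
\begin{aligned}
T_3={}&\pi\left[(1+\cos\theta){\rm Cl}_2-\left(\frac38+\frac{\pi^2}6\right)\cot\frac\theta2+\left(\frac32\Lambda-\frac{2L^2+4L+1}8+\frac{5\pi^2}{16}\right)\sin\theta\right]\\
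&+i\pi^2\left[(1+\cos\theta)\beta-\frac{L+4}4\sin\theta\right],
\end{aligned}
$$

$$
{\rm Re}\,T_4=\pi^2\left[-\frac{10+9\cos\theta}8\beta^2+\frac{17}8\beta\sin\theta-\frac78+\frac{\pi^2}{16}+\frac{\cos\theta}{16}\left(L^2+6L+\frac74+\frac{\pi^2}{12}\right)\right],
$$

$$
\begin{aligned}
{\rm Im}\,T_4={}&-\pi\left[H+e_0-\frac{65}{128}+\left(2e_1-\frac{43}{64}\right)\cos\theta+\left(2e_2+\frac{1561}{2304}\right)\cos2\theta\right]\\
&+\pi^3\left[\frac14+\frac{L+9}{16}\cos\theta-\frac{1+\cos\theta}2\Lambda\right].
\end{aligned}
$$

In the last formula, $e_l$ is the coefficient of $k^4$ in (16)–(18), and

$$H=\frac{60+5\cos\theta-9\cos2\theta}{32}\Lambda+\frac{17}8\sin\theta\,{\rm Cl}_2-\frac{10+9\cos\theta}8{\rm Cl}_3 .$$

The term $T_1$ is Pitaevskii's amplitude, up to a conventional phase. The coefficients $P_l$ occur only in ${\rm Im}\,T_4$, which does not interfere with the real $T_1$. The first four terms of the cross section $|T|^2/2\pi k$ are therefore fixed by the vortex energy alone.

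For example, $T_1$ vanishes in the backward direction, where the leading term of the cross section is

$$\frac{\pi\xi}{32}\,\alpha^3\left[\pi^2+(2L+1)^2\right].$$

## 6 Discussion

We have determined the logarithmic structure of phonon-vortex scattering to all orders, and the amplitude through three orders beyond the Born approximation.

The amplitude of Ref. [4] is symmetrized in the scattering angle. Symmetrizing $T_1$ gives $2\pi\cot\theta$, in agreement with the tree graph found there. However, $T_2$ survives symmetrization, since $\varepsilon_2$ has a $k^2$ term. The Chern-Simons exchange graphs thus miss the first correction present in the microscopic model. At third order, the result of Ref. [4] with its infrared scale is replaced by $T_3$, in which the scale is $r_c$. At second order, the constant-density phase shifts of Ref. [8] for $l\ge2$ are recovered by keeping only $\mu^2=l^2+2lk$ and $g=l^2$ in (7).

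Three limitations should be noted.

- We have worked to leading order in $1/\bar n\xi^2$. Loops of phonons, which were also set aside in [4], are not included.
- The series are asymptotic, and the remainder in (20) is controlled after angular smearing rather than pointwise.
- The constants $P_l$ are defined by explicit static problems, but we have not evaluated them numerically.

## Appendix A: Reduction and Error Estimates

**The regular solution.** Rotate $u$ by the constant angle $\gamma(\infty)$ and multiply by $\sqrt r$. The components then obey $v_1''+k^2v_1=F_1$ and $v_2''-\kappa^2v_2=F_2$, with $\kappa^2=k^2+4$ and $F=O(r^{-2})v$. Solutions growing at most like $e^r$ satisfy, for $r\ge R$,

$$
\begin{aligned}
v_1&=c_1\cos k(r-R)+c_2\frac{\sin k(r-R)}k+\int_R^r\frac{\sin k(r-r')}kF_1\,dr',\\
v_2&=c_3e^{-\kappa(r-R)}-\frac1{2\kappa}\int_R^\infty e^{-\kappa|r-r'|}F_2\,dr'.
\end{aligned}
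$$

For large $R$ and small complex $k$, this is a contraction in the norm $\sup e^{-r}|v|$. These solutions thus form a three-dimensional space $S$, analytic in $k$.

For real $k$, it is also a contraction in $\sup r^{-\varrho}|v|$, once first $\varrho$ and then $R$ are taken large. Indeed, the first integral has norm at most ${\rm const}/\varrho(\varrho-1)$ and the second $O(R^{-2})$. The $k$-derivatives obey the same equations with sources. By induction, each is bounded by a power of $r$, uniformly for small real $k$.

The solutions regular at the origin form a plane, also analytic in $k$, on which $W$ vanishes. Suppose that at $k=0$ this plane were contained in $S$. The solution decaying like $e^{-2r}$ has zero Wronskian with all of $S$, and hence with the plane. Since $W$ is nondegenerate on the four-dimensional solution space, that solution would lie in the plane. This contradicts the theorem quoted in Sec. 2.

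The intersection is therefore transversal. It is spanned by a solution $u=\sum_j\omega^ju_j$ that is analytic in $\omega$ and obeys the polynomial bounds just found.

**Elimination of the closed channel.** Let $Y$ solve an equation of the form (6), with coefficients to be determined. Assign the order $2j$ to $t^jY$ and the order $2j-1$ to $t^j\mathcal DY$, with $j\ge1$ in the latter. By (6), the operator $\nabla_l^2+k^2$ maps such terms to terms of higher order.

The second equation in (5) can therefore be solved for $z$ order by order, dividing only by $\kappa^2+k^2$. In the first equation, put $y=(1+\sum_jb_jt^j)Y$. Since

$$\nabla_l^2(t^jY)=t^j\nabla_l^2Y-4j\,t^{j+1}(\mathcal D-j)Y,$$

each term $t^{j+1}\mathcal DY$ is removed by the choice of $b_j$. Each term $t^jY$ is removed by the choice of a coefficient in (6).

The expansion of $z$ starts with $t^2\mathcal DY$. Hence $Qz$ consists of a term proportional to $k^2t^3Y$ and terms with at least four powers of $t$. This proves (7) and (8).

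Truncation gives, for any $N$, a map $Y\mapsto KY$ such that $KY$ solves (4) up to $O(r^{-N})(|Y|+|Y'|)$. All its coefficients are analytic in $k$ and polynomial in $l$.

**Identification of $Y$.** Let $Y_1,Y_2$ solve the truncated equation (6), with $k$-independent data at a large radius and $W[Y_1,Y_2]=1$. The estimate above bounds them and their $k$-derivatives by powers of $r$ that do not depend on $N$. Define

$$w_i=\lim_{r\to\infty}W[KY_i,u],\qquad Y=w_1Y_2-w_2Y_1 .$$

The radial derivative of this Wronskian is $O(r^{-N})$ times a fixed power of $r$, and the same holds for each of its $k$-derivatives. The limits therefore exist and have any prescribed number of continuous $k$-derivatives if $N$ is large.

For $k\neq0$, the $w_i$ determine the asymptotic form of $u$, and $K$ preserves Wronskians at infinity. Hence $Y$ has the same phase shift as $u$.

The $u_j$ solve static equations with sources, and so have large-$r$ expansions in powers $r^{l+2i}$ and logarithms [18]. At each order in $\omega$, such an expansion has two free constants, just as $KY$ does. The expansion of $u$ is thus the image under $K$ of a formal solution of (6). Evaluating the $w_i$ on these expansions identifies that solution with the Taylor series of $Y$. This establishes the three properties stated in Sec. 3.

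**Large angular momenta.** Let $l\ge l_0$, with $l_0$ large depending on $N$. The function $v=\sqrt r\,u$ obeys $v''=\mathcal Mv$, with $\mathcal M=M+(l^2-\frac14)t$. Since $|M'|\le{\rm const}\cdot l/r^3$,

$$\frac d{dr}\left(|v'|^2-v\cdot\mathcal Mv\right)=-v\cdot\mathcal M'v\ge\frac{l^2|v|^2}{r^3}.$$

The bracket vanishes at the origin. It tends to $2|k|/\pi$ at infinity if $u$ has the asymptotic amplitude of a Bessel function. Hence

$$\int_0^\infty|u|^2r^{-2}dr\le\frac{2|k|}{\pi l^2}. \tag{A.1}$$

We next construct a comparison function. With $Z=J_\nu(|k|r)$ and $\mathcal B=\mathcal D^2+k^2r^2-\nu^2$, one has

$$\mathcal B\,t^jZ=-4jt^j(\mathcal D-j)Z,\qquad \mathcal B\,t^j(\mathcal D+j)Z=t^j\left[(4j-2)k^2r^2-4j(\nu^2-j^2)\right]Z .$$

Assign weight one to both $k$ and $1/r$, and insert $Z$ in (6). The first identity removes error terms $t^j\mathcal DZ$. The second trades $t^jZ$ for $k^2t^{j-1}Z$. The terms without a factor $t$ are cancelled exactly by the choice of $\nu$, which gives an equation $\nu^2=\mu^2+O(k^2)$.

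After finitely many steps, the error has weight at least $N$ and contains a factor $t$. The only denominators are $j$ and $\nu^2-j^2$ with bounded $j$. For some fixed $\varrho$, the solution $\nu=l+O(k)$ is thus analytic in $|k|\le l^{-\varrho}$. Its Taylor coefficients and remainders are bounded by powers of $l$.

Apply $K$ to this function and cut it off smoothly below $r=1$. The result has the phase shift $\pi(l-\nu)/2$. Rescaling $r$ by $|k|$ shows that its residual $\mathcal R$ in (4) satisfies

$$\|r^2\mathcal R\|_{L^2(dr)}\le{\rm const}\cdot l^{\varrho'}|k|^{N-5/2}.$$

Here we used $|J_\nu(x)|\le\min(1,x^\nu)$ and $|J_\nu'(x)|\le\min(1,x^{\nu-1})$, which also make the cutoff term negligible. Green's identity, Schwarz's inequality, and (A.1) now give

$$\left|\sin\left[\delta_l-\tfrac\pi2(l-\nu)\right]\right|\le{\rm const}\cdot l^{\varrho'}|k|^{N-2}.$$

For $|k|>l^{-\varrho}$, a remainder bound polynomial in $l$ follows trivially from $|e^{2i\delta_l}|=1$. Uniqueness of asymptotic expansions identifies the coefficients with (19). This justifies (20).

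## Appendix B: Calculation of the Coefficients

Expanding (13), we have

$$\varepsilon_l=X+\frac{\pi^2}{12}X(\eta^2-X^2)+O(k^5L^4), \tag{B.1}$$

with $X$ evaluated at $s=L+\gamma_E+\sigma$. By (4), the Taylor coefficients of $u$ obey

$$\left(M|_{\omega=0}-\nabla_l^2\right)(A_j,B_j)=2(B_{j-1},A_{j-1}).$$

**The waves $l\ge3$.** Only $d_0$ and $d_{-l}$ fail to be invertible at $k=0$. When the other coefficients are eliminated from (10), $a_{-l}$ enters the equation for $a_0$ with a factor $k^{2l}$. Through fourth order, that equation reads

$$\left[d_0-\frac q{d_1}-\frac q{d_{-1}}-\frac{q^2}{d_1^2d_2}-\frac{q^2}{d_{-1}^2d_{-2}}+\frac p{d_1d_2}+\frac p{d_1d_{-1}}+\frac p{d_{-1}d_{-2}}\right]a_0=0. \tag{B.2}$$

The bracket has a simple zero near $\partial=0$. To this order, $X$ is therefore independent of $s$ and equal to $\varepsilon_l$. With $\nu=l+X$, Eq. (B.2) becomes

$$\mu^2=\nu^2+\frac q{2(\nu^2-1)}+\frac{(5\nu^2+7)q^2}{32(\nu^2-1)^3(\nu^2-4)}+\frac{3p}{8(\nu^2-1)(\nu^2-4)} .$$

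Inserting (7), we obtain

$$\nu^2=l^2+2lk-\frac{l^2}\Delta k^2+\frac{l(8+6\Delta-3\Delta^2)}{4\Delta^2}k^3+\left[1-\frac{63}{32\Delta}-\frac{61}{8\Delta^2}-\frac9{2\Delta^3}-\frac9{8(\Delta-3)}\right]k^4. \tag{B.3}$$

Its square root gives (19).

**The wave $l=2$.** Here $a_{-2}$ cannot be eliminated. The two terms containing $d_{-2}$ are absent from (B.2), and $-k^4a_{-2}/d_{-1}$ is added to its left side.

The static solution (15) has $A=-1+O(t)$ and $\gamma=-t+O(t^2)$. Thus $y=B+t/2+\dots$, and $a_{-2}/a_0=\frac94s+P_2+\frac12$ at $k=0$. It follows that $X'=-\frac9{64}k^4$ to leading order. We may then replace $\partial$ by $X$, except that $\partial^2\to X^2+X'$ in $d_0$. Using

$$q\left(\frac1{d_1}+\frac1{d_{-1}}\right)=-\frac56k^2+\frac{13}9k^3-\frac{163}{144}k^4,$$

we find

$$X=k-\tfrac7{12}k^2+\tfrac5{18}k^3-\left[\tfrac{911}{2304}+\tfrac1{16}\left(\tfrac94s+P_2+\tfrac12\right)\right]k^4 .$$

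Setting $s=L+\frac34$ gives (18).

**The wave $l=0$.** Phase invariance and the scaling symmetry of the two-dimensional model [19] supply three exact solutions:

$$u_0=(0,f),\qquad u_1=\left(\tfrac12(rf)',0\right),\qquad u_2=\left(0,-\tfrac14r^2f\right).$$

The next terms are $u_3=(A_3,0)$, with $A_3=-\frac18r^2-\frac5{32}+O(t)$, and $u_4=(0,f\chi)$. Green's identity for $A_1$ and $A_3$ gives

$$
\begin{aligned}
-rn\chi'=2\int_0^rfA_3\,r\,dr&=2\int_0^rA_1B_2\,r\,dr+W[A_1,A_3]\\
&=-\frac{r^4}{16}-\frac{r^2}8-\frac s8-\frac{P_0}4+O(t).
\end{aligned}
$$

The lower orders contain no logarithms. Dividing by $n$ and extracting the $r^0$ term, we get

$$X=\left(\tfrac18s+\tfrac14P_0+\tfrac7{64}\right)k^4 .$$

At $s=L$, this is (16). As a check, $X'=k^4/8$ agrees with the value of $\eta^2$ obtained independently by setting $l=0$ in (B.3).

**The wave $l=1$.** Translation and Galilei invariance give

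$$u_0=(-f',f/r),\qquad u_1=(0,rf).$$

We write $a_0=\omega a$ and $a_{-1}=b$, where $a$ and $b$ equal 1 at $\omega=0$. Acting on them, $\partial$ counts as $O(\omega)$. It is convenient to expand in $\omega$, using

$$k^2=\omega^2-\tfrac14\omega^4,\quad \mu^2=1+2\omega-\tfrac12\omega^2-\omega^3+\tfrac38\omega^4,\quad g=2-\omega-\tfrac34\omega^2,\quad h=\tfrac{17}4 .$$

Eliminating $a_1$, $a_2$, and $a_{-2}$ from (10) gives

$$
\begin{aligned}
\left[d_0-\frac q{d_1}-\frac{q^2}{d_1^2d_2}+\frac p{d_1d_2}\right]a+\frac{k^2}\omega b&=O(\omega^5),\\
\left[d_{-1}-\frac q{d_{-2}}\right]b+\left[g-\frac{k^2h}{d_1}-\frac{k^2h}{d_{-2}}\right]\omega a&=O(\omega^4).
\end{aligned}
$$

At lowest order, these equations yield $\eta^2=\omega^2/2$. With this value, the first bracket equals

$$\left(2+\tfrac3{16}\omega^2\right)\partial+\eta^2-2\omega+\tfrac14\omega^2+\tfrac{17}{16}\omega^3-\tfrac{57}{256}\omega^4 .$$

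Through third order, the second bracket is the same with $\partial\to-\partial$. The third is $2-\omega-\frac{29}{16}\omega^2$. The solvability condition gives

$$\eta^2=\tfrac12\omega^2-\tfrac12\omega^3+\tfrac1{16}\omega^4+O(\omega^5),$$

and the two equations become

$$
\begin{aligned}
a'&=\left(\omega-\tfrac38\omega^2-\tfrac38\omega^3+\tfrac{59}{512}\omega^4\right)a-\left(\tfrac12\omega-\tfrac{11}{64}\omega^3\right)b+O(\omega^5),\\
b'&=\left(\omega-\tfrac12\omega^2-\omega^3\right)a-\left(\omega-\tfrac38\omega^2-\tfrac38\omega^3\right)b+O(\omega^4).
\end{aligned}\tag{B.4}
$$

The ratio $b/a$ is fixed by the core. For $v=u_0+\omega u_1$, Green's identity gives exactly

$$W[v,u]=-2\omega^2\int_0^rfA\,r^2dr. \tag{B.5}$$

We compare the $r^0$ terms at $s=0$. Since $A=-f'+\omega^2A_2+\dots$, Eq. (3) shows that the right side contributes $-2P_1\omega^4+O(\omega^5)$. This is where the vortex energy enters.

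On the left, let $v_-$ and $v_+$ be the components of $v$ corresponding to $y$ and $z$. Give $\omega$ and $1/r$ weight one, so that terms through weight four are needed. By (8), $z$ does not contribute, and

$$W[v,u]=W[v_-,Y]+2(\mathcal D\gamma)\,v_+Y .$$

The relevant terms are $\mathcal D\gamma=(1-\frac12\omega)t$, $v_+=-\frac12\omega^2r$, and

$$v_-=\left(\omega-\tfrac18\omega^3\right)r+\left(1-\tfrac14\omega+\tfrac18\omega^2-\tfrac3{32}\omega^3\right)r^{-1}-\left(\tfrac14+\tfrac{13}{32}\omega\right)r^{-3}.$$

The $r^0$ term of the Wronskian is therefore

$$
\begin{aligned}
&\left(\omega-\tfrac18\omega^3\right)(\partial-2)b+\left(1-\tfrac14\omega+\tfrac18\omega^2-\tfrac3{32}\omega^3\right)(\partial+2)a_0\\
&\quad-\left(\tfrac14+\tfrac{13}{32}\omega\right)(\partial+6)a_1-\omega^2\left(1-\tfrac12\omega\right)a_0,
\end{aligned}
$$

where $a_1=-\frac18\omega^2(1+\frac14\omega-\frac34\partial)a_0$. Removing the derivatives with (B.4), we find at $s=0$

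$$\left(2+\tfrac32\omega-\tfrac{27}{16}\omega^2-\tfrac{93}{128}\omega^3\right)a-\left(2+\tfrac32\omega-\tfrac34\omega^2-\tfrac{85}{128}\omega^3\right)b=-2P_1\omega^3 .$$

Thus $b/a=1-\frac{15}{32}\omega^2+(\frac{41}{128}+P_1)\omega^3$. Equation (B.4) now gives $X(0)$, and the Riccati equation gives the dependence on $s$:

$$
\begin{aligned}
X(s)={}&\tfrac12\omega+\left(\tfrac14s-\tfrac38\right)\omega^2+\left(\tfrac1{32}-\tfrac18s-\tfrac18s^2\right)\omega^3\\
&+\left(\tfrac1{48}s^3+\tfrac5{32}s^2-\tfrac7{64}s-\tfrac{23}{512}-\tfrac12P_1\right)\omega^4 .
\end{aligned}\tag{B.6}
$$

It remains to find $\sigma$ through second order. From (11),

$$\sigma=\tfrac12\left[\psi\!\left(\tfrac{3-\mu}2\right)+\psi\!\left(\tfrac{3+\mu}2\right)\right]+\frac{\eta^2}{48}\left[\psi''(1)+\psi''(2)\right]+q\sum_{x=4,6,\dots}\frac d{dx}\frac1{x^2(x^2-4)}+O(\omega^3).$$

The last sum equals $\frac1{16}\zeta(3)-\frac{21}{256}$, and $\mu=1+\omega-\frac34\omega^2+\dots$. Hence

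$$\sigma=\tfrac12-\gamma_E-\tfrac14\omega+\left(\tfrac{65}{384}-\tfrac16\zeta(3)\right)\omega^2 .$$

Substituting $s=L+\gamma_E+\sigma$ and $\omega=k+k^3/8+\dots$ in (B.6) and (B.1), we obtain (17).
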